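\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\M}{\mathbb{M}}
\newcommand{\scrA}{\mathcal{A}}
\newcommand{\scrB}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bK}{\mathbf{K}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Complete Classification of Non-null Hopfions\\ and Shear-free Fields of Any Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all non-null massless fields of spin $h\ge1$ on Minkowski space whose principal null directions are geodesic and shear-free. This class contains the non-null hopfions, for which these directions are tangent to Robinson congruences. There are exactly two families. The first consists of hopfions, one for each binary form of degree $2h$ on a pencil of dual twistors, and contains every non-null algebraic type. The second has type $\{h,h\}$ and comes from irreducible twistor quadrics. We then find all members of both families that are smooth everywhere and have finite energy. For gravity this gives every hopfion of Petrov type I, II, III and D. It also gives every smooth type D solution of linearized gravity with finite super-energy, with no assumption on its congruences. The known type D hopfion is one point of a family with three conformal moduli. This family contains fields whose initial tendex lines fill space with $(p,q)$ torus knots, for all coprime $p$ and $q$.
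\end{abstract}

%------------------------------------------------
\section{Introduction}
%------------------------------------------------

Shear-free families of light rays have been used to solve field equations since Robinson showed that they carry the null solutions of Maxwell's equations \cite{Robinson1961}. The twisting family now named after him gave Penrose a space-time picture of a twistor \cite{Penrose1967}. At each instant its rays point along the linked circles of a Hopf fibration. The same circles appear as the lines of force of Ra\~nada's electromagnetic knot \cite{Ranada1989,Irvine2008}, and as the tendex and vortex lines \cite{Nichols2011} of its gravitational counterpart \cite{Swearngin2013}.

Thompson, Wickes, Swearngin and Bouwmeester \cite{Thompson2015} accordingly called a spin-$h$ field a \textit{hopfion} if each of its principal null directions (PNDs) follows a Robinson congruence. From the elementary states of twistor theory they built a non-null electromagnetic (EM) hopfion and gravitational hopfions of types D and III. Their generating functions did not reach types II and I, and they did not ask whether other hopfions exist.

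Later work has supplied many more solutions. Hoyos, Sircar and Sonnenschein \cite{Hoyos2015} obtained knotted fields from constant fields by complex conformal transformations. Smo{\l}ka and Jezierski \cite{Smolka2018} placed the hopfions in a family of arbitrary multipole order. Chac\'on, Nagy and White \cite{Chacon2021} produced linearized fields of every Petrov type from products of twistor functions. Torus knots have been found in null EM fields \cite{Kedia2013}, in non-null EM fields \cite{Arrayas2015} and in type N gravitational fields \cite{Thompson2014}. Separately, it is classical that type D fields, and Maxwell fields with two shear-free PNDs, come locally from Killing spinors and hence from twistor quadrics \cite{Walker1970,Benn1997,PenroseRindler}. Araneda \cite{Araneda2023} used this description to relate the linearized Kerr, C-metric and Pleba\'nski--Demia\'nski fields, which are singular.

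In this work we prove that an explicit list of fields is complete. We assume only that the PNDs are geodesic and shear-free. This is much weaker than the hopfion condition, since shear-free congruences depend on a free holomorphic function of two variables. Theorem \ref{thm:local} shows that the field equation nevertheless forces a non-null field to be a hopfion, with all its twistors in one pencil, unless it has two PNDs of equal multiplicity. Theorem \ref{thm:global} finds all the fields in the list that are smooth and have finite energy. The local formulas that appear in these theorems are known. To our knowledge the new results are their completeness, the global classification, and the smooth knotted type D fields that it reveals. We state the theorems in Section 2, apply them to electromagnetism and gravity in Sections 3 and 4, and prove them in the Appendices.

%------------------------------------------------
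\section{Twistor Methods for Shear-free Fields}
%------------------------------------------------

We write a point of Minkowski space $\M$ as the Hermitian matrix $x=(x^{AA'})=t+\bx\cdot\bm\sigma$, so that $\det x=t^2-r^2$ with $r=|\bx|$. The twistors incident with $x$ are $Z=(\omega,\pi)=(x\pi,\pi)$, where the usual factor $i$ has been absorbed in $\omega$. A field of spin $h=n/2\geq1$ is a binary form $\varphi=\varphi^{A'_1\dots A'_n}(x)\pi_{A'_1}\cdots\pi_{A'_n}$, smooth in $x$, that satisfies
\begin{equation}
\partial_{AA'}\frac{\partial\varphi}{\partial\pi_{A'}}=0,\qquad \partial_{AA'}=\frac{\partial}{\partial x^{AA'}}.
\label{eq:field}
\end{equation}
The roots of this form are the PNDs, and their multiplicities give the algebraic type.

Let $\varphi\not\equiv0$ be defined on a connected open set $G\subset\M$. Let $\nu$ be the largest number of distinct PNDs at a point where $\varphi\neq0$, and let $G_\nu$ be the set where this number is attained. Near a point of $G_\nu$ no root can split. Hence $G_\nu$ is open, and on it the roots are smooth and have locally constant multiplicities. We call the field \textit{non-null} if $\nu\ge2$. We call it \textit{shear-free} if on $G_\nu$ every PND is tangent to a geodesic shear-free congruence. It has \textit{finite energy} if
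\[
\int_{t=0}|\varphi|^2\,d^3x<\infty ,
\]
where $|\cdot|$ is any fixed norm on binary forms.

A dual twistor $A$ defines the linear form $\scrA=A\cdot(x\pi,\pi)$, whose root is the Robinson congruence of $A$. In local statements we include the degenerate case in which $A$ is null. A hopfion is a field whose PNDs are all of this kind.

\subsection{Algebraic Types}

Two dual twistors give a pair of linear forms $(\scrA,\scrB)^T=N\pi$, where $N=N_1x+N_0$ and $N_0,N_1$ are constant $2\times2$ matrices. For a constant binary form $P$ of degree $n$, set
\begin{equation}
\varphi=\frac{P(\scrA,\scrB)}{D^{\,n+1}},\qquad D=\det N.
\label{eq:H}
\end{equation}
The fields of Ref. \cite{Thompson2015} are those for which $P$ is a monomial.

A quadratic form $Q$ on twistor space gives a binary quadratic $\kappa=Q(x\pi,\pi)$, with discriminant $\Delta(x)$. For $n=2m$, set
\begin{equation}
\varphi=\frac{\kappa^m}{\Delta^{m+1/2}}.
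\label{eq:Q}
\end{equation}
Up to a constant this is the Penrose transform of $Q^{-m-1}$ \cite{PenroseRindler,Chacon2021}. If $Q$ has rank two, then $\kappa=\scrA\scrB$ and $\Delta=D^2$, so Eqn. \eqref{eq:Q} reduces to a case of Eqn. \eqref{eq:H}.

\begin{theorem}\label{thm:local}
Let $\varphi$ be a non-null shear-free field on a connected open set $G$. Then exactly one of the following holds throughout $G$.
\begin{itemize}
\item[\textup{(H)}] The field has the form \eqref{eq:H}, with $D$ nowhere zero. It is a hopfion.
\item[\textup{(Q)}] The field has the form \eqref{eq:Q}, with $Q$ of rank three or four and $\Delta$ nowhere zero. Neither PND is a Robinson congruence.
\end{itemize}
Conversely, both formulas give shear-free solutions wherever their denominators are nonzero. A field with no simple PND on $G_\nu$ is automatically shear-free.
\end{theorem}

The proof is in Appendix A and does not assume analyticity. In case (H) the algebraic type is that of $P$, so every type occurs and all cross-ratios of the PNDs are constant. The dual twistors of the PNDs lie in the pencil spanned by $A$ and $B$. In particular, three linearly independent dual twistors never supply PNDs of the same hopfion.

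Null fields are excluded because they are not rigid. They contain Robinson's free function \cite{Robinson1961}, which is the source of the knots of Refs. \cite{Kedia2013,Thompson2014}.

\subsection{Finite-Energy Fields}

For the global problem we use the twistor coordinates
\begin{equation}
Z_\pm=\omega\mp i\pi=(x\mp i)\pi .
\end{equation}
We call two fields \textit{equivalent} if they are related by a proper Poincar\'e transformation, a dilation and possibly the reflection $x\mapsto-x$.

\begin{theorem}\label{thm:global}
A non-null shear-free field that is smooth on all of $\M$ and has finite energy is equivalent to one of the following.
\begin{itemize}
\item[\textup{(H)}] The hopfion
\begin{equation}
\varphi=\frac{P(Z_+)}{\big((t-i)^2-r^2\big)^{2h+1}},
\label{eq:Hglobal}
\end{equation}
where $P$ has at least two distinct roots.
\item[\textup{(Q)}] The field \eqref{eq:Q} with
\begin{equation}
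\kappa=Z_+^TQ_+Z_++Z_-^TQ_-Z_-.
\label{eq:Qglobal}
\end{equation}
Here $Q_+$ and $Q_-\ne0$ are complex symmetric $2\times2$ matrices whose respective singular values $\lambda_1\ge\lambda_2$ and $\lambda_3\ge\lambda_4$ satisfy
\begin{equation}
\lambda_2>\lambda_3 .
\label{eq:gap}
\end{equation}
\end{itemize}
Conversely, all these fields are smooth on $\M$ and are $O(r^{-2h-2})$ at fixed time.
\end{theorem}

The proof is in Appendix B. If we allow $Q_-=0$, Eqn. \eqref{eq:Qglobal} also covers the hopfions of type $\{h,h\}$.

The conformal group acts on twistors through the group $U(2,2)$ preserving $H=|Z_+|^2-|Z_-|^2$. Its subgroup $U(2)\times U(2)$ brings $Q$ to the form $\diag(\lambda_1,\dots,\lambda_4)$, by Takagi's factorization \cite{HornJohnson}. The $\lambda_j^2$ are invariant, being the eigenvalues of the matrix $H\bar QHQ$. Up to a constant factor, the fields of type $\{h,h\}$ therefore have three conformal moduli, the ratios $\lambda_1:\lambda_2:\lambda_3:\lambda_4$. The non-null EM hopfion and the type D hopfion of Ref. \cite{Thompson2015} lie at $1:1:0:0$.

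%------------------------------------------------
\section{Electromagnetic Hopfions}
%------------------------------------------------

To pass to vectors, we introduce
\[
\bm\mu(\pi)=\pi^T\epsilon\,\bm\sigma\,\pi=\big(\pi_{0'}^2-\pi_{1'}^2,\ i(\pi_{0'}^2+\pi_{1'}^2),\ -2\pi_{0'}\pi_{1'}\big),\qquad \epsilon=i\sigma_2 .
\]
Every binary quadratic equals $\mathbf F\cdot\bm\mu$ for a unique vector $\mathbf F$, and its discriminant is $4\,\mathbf F\cdot\mathbf F$. For $h=1$, Eqn. \eqref{eq:field} becomes $\partial_t\mathbf F=i\nabla\times\mathbf F$ and $\nabla\cdot\mathbf F=0$. These are Maxwell's equations for $\mathbf F=\mathbf E-i\mathbf B$.

\subsection{Non-null EM Fields}

Let $N=\tau+\bx\cdot\bm\sigma$ and $\mathbf c\in\mathbb C^3$. Since $N^T\epsilon=\epsilon(\tau-\bx\cdot\bm\sigma)$, we have $\mathbf c\cdot\bm\mu(N\pi)=\mathbf V_{\mathbf c}(\tau)\cdot\bm\mu(\pi)$, where
\begin{align}
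\mathbf V_{\mathbf c}(\tau)\cdot\bm\sigma&=(\tau-\bx\cdot\bm\sigma)(\mathbf c\cdot\bm\sigma)(\tau+\bx\cdot\bm\sigma),\label{eq:conj}\\
\mathbf V_{\mathbf c}(\tau)&=(\tau^2+r^2)\,\mathbf c+2i\tau\,\mathbf c\times\bx-2(\mathbf c\cdot\bx)\,\bx .
\end{align}
Write $Q_+=\epsilon\,\mathbf a\cdot\bm\sigma$ and $Q_-=\epsilon\,\mathbf b\cdot\bm\sigma$. The squared singular values of $Q_+$ are $|\mathbf a|^2\pm|\mathbf a\times\bar{\mathbf a}|$, and similarly for $Q_-$. Eqns. \eqref{eq:Qglobal} and \eqref{eq:gap} then say that $\kappa=\bK\cdot\bm\mu$, with
\begin{equation}
\bK=\mathbf V_{\mathbf a}(t-i)+\mathbf V_{\mathbf b}(t+i),\qquad
|\mathbf a|^2-|\mathbf a\times\bar{\mathbf a}|>|\mathbf b|^2+|\mathbf b\times\bar{\mathbf b}| .
\label{eq:K}
\end{equation}
Constant factors in the field can be absorbed in $\mathbf a$ and $\mathbf b$, so Theorem \ref{thm:global} takes the following form.

\begin{corollary}
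Up to equivalence, the smooth finite-energy non-null Maxwell fields on $\M$ with shear-free PNDs are exactly
\begin{equation}
\mathbf E-i\mathbf B=\frac{\bK}{(\bK\cdot\bK)^{3/2}},
\label{eq:EM}
\end{equation}
with $\bK$ as in Eqn. \eqref{eq:K}. Such a field is a hopfion if and only if $\mathbf b=0$.
\end{corollary}

\subsection{EM Torus Knots}

For $p,q>0$, the choice $\mathbf a=-\tfrac12(p+q)\mathbf e_3$ and $\mathbf b=\tfrac12(p-q)\mathbf e_3$ satisfies the inequality in Eqn. \eqref{eq:K}. With $\mathbf R=\mathbf e_3\times\bx$, it gives
\begin{align}
\bK&=2qx_3\,\bx+\big[q(1-t^2-r^2)+2ipt\big]\mathbf e_3-2(p+iqt)\,\mathbf R,\label{eq:pq}\\
\bK\cdot\bK&=\big[q(1-t^2+r^2)+2ipt\big]^2+4(p^2-q^2)(x_1^2+x_2^2).
\end{align}
At $t=0$ this vector is real and equals $q\,\mathbf C-2p\,\mathbf R$, where $\mathbf C=(1-r^2)\mathbf e_3+2x_3\bx$. In the stereographic coordinates
\[
(z_1,z_2)=\frac{\big(2(x_1+ix_2),\ 2x_3+i(r^2-1)\big)}{1+r^2}\in\mathbb S^3
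\]
we have $\mathbf R\cdot\nabla(z_1,z_2)=(iz_1,0)$ and $\mathbf C\cdot\nabla(z_1,z_2)=(0,2iz_2)$. The initial electric field lines are therefore
\begin{equation}
s\mapsto\big(e^{-ips}z_1,\ e^{iqs}z_2\big).
\label{eq:seifert}
\end{equation}
For $p=q$ they form a Hopf fibration. For coprime integers $p$ and $q$, every line other than the $x_3$-axis and the unit circle around it is a $(p,q)$ torus knot.

When $p>q$, this field is a multiple of Born's field of uniformly accelerated charges (see Ref. \cite{Bicak2009}), with inverse acceleration $(p^2/q^2-1)^{1/2}$, evaluated at the complex time $t-ip/q$. It is thus an instance of the complex displacement method \cite{Trautman1962}.

%------------------------------------------------
\section{Gravitational Hopfions}
%------------------------------------------------

For $h=2$ we use the gravito-electromagnetic (GEM) decomposition of Ref. \cite{Nichols2011}. We write $\varphi=F_{ij}\mu_i\mu_j$, where $F_{ij}=E_{ij}-iB_{ij}$ is symmetric and traceless. Tendex lines follow the eigenvectors of the tidal field $E_{ij}$, and vortex lines follow those of the frame-drag field $B_{ij}$. Finite energy now means that the super-energy density $\frac12(E_{ij}E_{ij}+B_{ij}B_{ij})$ is integrable.

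\subsection{Type I, II and III GEM Hopfions}

Let $D=(t-i)^2-r^2$, and define a matrix $O(x)$ by $O\mathbf c=\mathbf V_{\mathbf c}(t-i)/D$. By Eqn. \eqref{eq:conj} it acts on $\mathbf c\cdot\bm\sigma$ by conjugation, so it is complex orthogonal. Write the quartic $P$ as $M_{ij}\mu_i\mu_j$. Case (Q) has type D, so Theorem \ref{thm:global} leaves only one possibility for the other types.

\begin{corollary}
Up to equivalence, the smooth finite-energy shear-free fields on $\M$ of Petrov type I, II or III are exactly the hopfions
\begin{equation}
E-iB=D^{-3}\,O\,M\,O^T,
\label{eq:GEM}
\end{equation}
where $M$ is a constant complex symmetric traceless matrix of that Petrov type.
\end{corollary}

For example, the matrices
\[
M_{\mathrm I}=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix},\qquad
M_{\mathrm{II}}=\begin{pmatrix}2&i&0\\i&0&0\\0&0&-2\end{pmatrix}
\]
give $P=\scrA^4-6\scrA^2\scrB^2+\scrB^4$ and $P=4\scrB^2(\scrB^2-3\scrA^2)$. Since $O\bx=\bx$, we have $F_{ij}x_ix_j=M_{ij}x_ix_j/D^3$. This identifies the fields \eqref{eq:GEM}, up to conventions, with the quadrupole solutions of Ref. \cite{Smolka2018}.

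At $t=0$ both $D$ and $O$ are real, and $O\mathbf e_3=(\mathbf C-2\mathbf R)/(1+r^2)$. By rotational covariance, $O\mathbf c$ is tangent to a Hopf fibration for every real $\mathbf c\ne0$. The eigenvectors of $E$ and $B$ are the images under $O$ of the constant eigenvectors of $\operatorname{Re}M$ and $\operatorname{Im}M$. Thus the initial tendex or vortex lines of each simple eigenvalue form a Hopf fibration. For $M_{\mathrm{II}}$ all six eigenvalues are simple.

\subsection{Type D GEM Fields}

A field that has type D on a dense set has $\nu=2$ and no simple PND on $G_\nu$. By Theorem \ref{thm:local}, no hypothesis on its congruences is needed.

\begin{corollary}\label{cor:D}
Up to equivalence, the smooth finite-energy spin-2 fields on $\M$ that have type D on a dense set are exactly
\begin{equation}
E_{ij}-iB_{ij}=\frac{K_iK_j-\tfrac13(\bK\cdot\bK)\,\delta_{ij}}{(\bK\cdot\bK)^{5/2}},
\label{eq:typeD}
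\end{equation}
with $\bK$ as in Eqn. \eqref{eq:K}. They have type D at every point, and they are hopfions if and only if $\mathbf b=0$.
\end{corollary}

Take $\bK$ from Eqn. \eqref{eq:pq}. At $t=0$ the frame-drag field vanishes, and the tidal field has eigenvalues $\{2\Lambda,-\Lambda,-\Lambda\}$ with $\Lambda=\frac13|\bK|^{-3}$. The tendex lines of the simple eigenvalue are the torus knots \eqref{eq:seifert}. No other knots can arise in this way.

\begin{corollary}
Suppose a field equivalent to one in Corollary \ref{cor:D} has $B_{ij}=0$ at $t=0$. After a M\"obius transformation of $\mathbb S^3$, the initial tendex lines of its simple eigenvalue are the curves \eqref{eq:seifert}, for some nonzero real $p$ and $q$. In particular, each closed line is a torus knot or an unknot.
\end{corollary}

\begin{proof}
In any frame the field has the form \eqref{eq:typeD}, with $\bK\cdot\bm\mu=Q(x\pi,\pi)$. Since $(\bm\mu\cdot\bm\sigma)\pi=0$, the operator $\bm\mu\cdot\nabla$ annihilates $x\pi$. Hence $\mu_i\mu_j\partial_iK_j=0$ for all null vectors $\bm\mu$, which is the conformal Killing equation on the slice.

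If $F_{ij}$ is real, so are its simple eigenvalue $\frac23(\bK\cdot\bK)^{-3/2}$ and the corresponding unit eigenvector $\bK/(\bK\cdot\bK)^{1/2}$. By continuity $(\bK\cdot\bK)^{1/2}$ has constant phase. So $\bK$ is a constant multiple of a real conformal Killing field. This field has no zero on $\mathbb S^3$, because $\bK\cdot\bK$ never vanishes and grows like $r^4$ (Appendix B). Its extension to the closed hyperbolic 4-ball has a zero by Brouwer's theorem, and the zero must be interior. Moving it to the center makes the flow a rotation of $\mathbb R^4$ with two nonzero angular velocities.
\end{proof}

%------------------------------------------------
\section{Conclusion}
%------------------------------------------------

The massless field equation is very restrictive once a field has several PNDs and all of them are shear-free. For every spin, such a field is either a hopfion built on one pencil of dual twistors or the field of an irreducible quadric. Smoothness and finite energy reduce these to the explicit families of Theorem \ref{thm:global}. In linearized gravity this determines all hopfions of types I, II, III and D. It also shows that the smooth finite-energy type D fields form a larger family, in which torus knots replace the Hopf circles.

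These results concern the linear theory. The algebraic type is the same at all times, but our statements about lines of force refer to the initial slice, and we do not claim that their knot type persists. Fields of types II and III with a shearing simple PND lie outside the classification.

%------------------------------------------------
\section*{Appendix A: Proof of Theorem \ref{thm:local}}
%------------------------------------------------

We work near a point of $G_\nu$, which we take as the origin. Put $\pi=(-\zeta,1)$, in a spin frame where no root lies at $\zeta=\infty$. Then
\[
\varphi=f\prod_{k=1}^{\nu}(\zeta-\zeta_k)^{m_k},\qquad \sum_k m_k=n,\qquad \omega^A=x^{A1'}-\zeta x^{A0'} .
\]
For an arbitrary constant spinor $\xi^A$, define
\[
X=\xi^A\partial_{A0'},\qquad Y=\xi^A\partial_{A1'},\qquad L=X+\zeta Y,\qquad L_k=X+\zeta_kY .
\]
The operator $L$ annihilates every function of $(\omega,\pi)$. The root $\zeta_k$ is geodesic and shear-free exactly when $L_k\zeta_k=0$ for all $\xi$ \cite{PenroseRindler}. By Euler's identity, Eqn. \eqref{eq:field} is equivalent to $L\varphi'=nY\varphi$ for all $\xi$, where the prime denotes $\partial/\partial\zeta$. We abbreviate
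\[
\ell=\log f,\qquad u_k=Y\zeta_k,\qquad S_k=Yu_k,\qquad \Sigma=\sum_km_ku_k .
\]

\begin{lemma}\label{lem:res}
A repeated root of a solution is shear-free. If all roots are shear-free, the field equation is equivalent to
\begin{equation}
L_k\ell=\Sigma-(n+1)u_k\qquad\text{for all $k$ and $\xi$.}
\label{eq:res}
\end{equation}
This holds for every $\nu\ge1$.
\end{lemma}

\begin{proof}
Let $s_k=L_k\zeta_k$, so that $L\zeta_k=s_k+(\zeta-\zeta_k)u_k$. With $\chi=\log\varphi$, the field equation is $L\chi'+\chi'L\chi-nY\chi=0$, where
\begin{align*}
\chi'&=\sum_k\frac{m_k}{\zeta-\zeta_k},&
L\chi'&=\sum_k\Big[\frac{m_ks_k}{(\zeta-\zeta_k)^2}+\frac{m_ku_k}{\zeta-\zeta_k}\Big],\\
Y\chi&=Y\ell-\sum_k\frac{m_ku_k}{\zeta-\zeta_k},&
L\chi&=L\ell-\Sigma-\sum_k\frac{m_ks_k}{\zeta-\zeta_k}.
\end{align*}
The left side of the equation is rational in $\zeta$ and vanishes at infinity. Its double pole at $\zeta_k$ has coefficient $m_k(1-m_k)s_k$. This proves the first claim, which is the familiar flat-space form of the Goldberg--Sachs theorem. If all $s_k$ vanish, the poles are simple, with residues $m_k[L_k\ell-\Sigma+(n+1)u_k]$.
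\end{proof}

From now on all roots are shear-free. Applying $Y$ once and twice to $L_k\zeta_k=0$, and using $[Y,L_k]=u_kY$, gives
\begin{equation}
L_ku_k=-u_k^2,\qquad L_kS_k=-3u_kS_k .
\label{eq:burgers}
\end{equation}
For two roots put $\delta=\zeta_1-\zeta_2$. From $L_1-L_2=\delta Y$ we obtain
\begin{gather}
L_1\log\delta=-u_2,\qquad L_2\log\delta=-u_1,\qquad [L_1,L_2]=(u_1+u_2)(L_1-L_2),\label{eq:comm}\\
L_2u_1=-u_1^2-\delta S_1,\qquad L_1u_2=-u_2^2+\delta S_2 .\label{eq:cross}
\end{gather}

\subsection*{The fields (H) are solutions}

Write $\scrA=g_1(\zeta-\zeta_1)$ and $\scrB=g_2(\zeta-\zeta_2)$, so that $D=-g_1g_2\delta$. The identities $L\scrA=L\scrB=0$ say that both roots are shear-free and that $X\log g_k=u_k$ and $Yg_k=0$. Thus $L_1\log D=u_1$, and
\[
L_1\log\big(g_1^nD^{-n-1}\big)=nu_1-(n+1)u_1 .
\]
By Lemma \ref{lem:res}, $\scrA^n/D^{n+1}$ is a solution. A change of basis in the pencil multiplies $D$ by a constant, and the $n$th powers of linear forms span the forms of degree $n$. So Eqn. \eqref{eq:H} is a solution for every $P$. Factoring $P$ shows that it is a hopfion.

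\subsection*{Reduction to $S_k=0$}

Now let $\varphi$ be any shear-free solution with $\nu\geq2$. Eqn. \eqref{eq:res} can be written
\begin{equation}
u_k=\alpha+\beta\zeta_k,\qquad \alpha=\frac{\Sigma-X\ell}{n+1},\qquad \beta=-\frac{Y\ell}{n+1}.
\label{eq:line}
\end{equation}
Here $u_k=\xi^Au_{kA}$, $\alpha=\xi^A\alpha_A$ and $\beta=\xi^A\beta_A$ are linear in $\xi$.

Suppose that $S_k=0$ for all $k$ and $\xi$. By polarization $\partial_{A1'}\partial_{B1'}\zeta_k=0$, and therefore
\[
\partial_{A1'}\zeta_k=u_{kA},\qquad \partial_{A0'}\zeta_k=-\zeta_ku_{kA},\qquad
\partial_{A1'}u_{kB}=0,\qquad \partial_{A0'}u_{kB}=-u_{kA}u_{kB}.
\]
A solution of this closed system is determined by its value at the origin. The root of the linear form $u_{kA}(0)\,\omega^A+\pi_{0'}+\zeta_k(0)\,\pi_{1'}$ is
\[
\frac{\zeta_k(0)+u_{kA}(0)\,x^{A1'}}{1+u_{kA}(0)\,x^{A0'}} .
\]
It solves the system with the same initial value, so it equals $\zeta_k$. By Eqn. \eqref{eq:line} the linear form is $\scrA+\zeta_k(0)\scrB$, where
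\[
\scrA=\alpha_A(0)\,\omega^A+\pi_{0'},\qquad \scrB=\beta_A(0)\,\omega^A+\pi_{1'} .
\]
Hence $\varphi$ has the same roots and multiplicities as the solution \eqref{eq:H} with $P=\prod_k(\scrA+\zeta_k(0)\scrB)^{m_k}$. Since $\nu\ge2$, Eqn. \eqref{eq:res} determines $d\ell$ from the roots. The two fields therefore differ by a constant factor, and $\varphi$ is locally of the form (H).

\subsection*{Three or more PNDs}

Apply $L_k$ to Eqn. \eqref{eq:line} and use Eqn. \eqref{eq:burgers}. This gives
\[
(X\alpha+\alpha^2)+\zeta_k(Y\alpha+X\beta+2\alpha\beta)+\zeta_k^2(Y\beta+\beta^2)=0 .
\]
If $\nu\ge3$, all three coefficients vanish. It follows that
\[
S_k=Y\alpha+\alpha\beta+\zeta_k(Y\beta+\beta^2)=Y\alpha+\alpha\beta
\]
has a value $S$ independent of $k$, and that $Y\alpha-X\beta=2S$. On the other hand, the definitions of $\alpha$ and $\beta$ together with $[X,Y]\ell=0$ give
\[
(n+1)(Y\alpha-X\beta)=Y\Sigma=nS .
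\]
Therefore $(n+2)S=0$, and we are in case (H).

\subsection*{Two PNDs of unequal multiplicity}

For $\nu=2$, Eqn. \eqref{eq:res} reads
\begin{equation}
L_1\ell=-(m_2+1)u_1+m_2u_2,\qquad L_2\ell=m_1u_1-(m_1+1)u_2 .
\label{eq:two}
\end{equation}
Differentiating with Eqns. \eqref{eq:burgers} and \eqref{eq:cross}, we find
\[
[L_1,L_2]\ell=(n+1)(u_2^2-u_1^2)-\delta\big[(m_2+1)S_1+(m_1+1)S_2\big].
\]
By Eqn. \eqref{eq:comm} the left side equals $(n+1)(u_2^2-u_1^2)$. Hence
\begin{equation}
(m_2+1)S_1+(m_1+1)S_2=0 .
\label{eq:SS}
\end{equation}
So $S_1$ is a constant multiple of $S_2$, and it obeys both $L_1S_1=-3u_1S_1$ and $L_2S_1=-3u_2S_1$. Differentiating again gives
\[
[L_1,L_2]S_1=-3S_1(L_1u_2-L_2u_1)=-3S_1\big[u_1^2-u_2^2+\delta(S_1+S_2)\big].
\]
By Eqn. \eqref{eq:comm} the left side equals $-3S_1(u_1^2-u_2^2)$. Thus $S_1(S_1+S_2)=0$, which with Eqn. \eqref{eq:SS} becomes
\[
(m_1-m_2)\,S_1^2=0 .
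\]
If $m_1\ne m_2$, then $S_1=S_2=0$, and we are again in case (H).

\subsection*{Two PNDs of equal multiplicity}

Let $m_1=m_2=m$. Following Walker and Penrose \cite{Walker1970}, we extract a Killing spinor. Define $g$ locally by $f=g^{-m-1}\delta^{-2m-1}$, and put $\kappa=g(\zeta-\zeta_1)(\zeta-\zeta_2)$. Its discriminant is $\Delta=(g\delta)^2$, so $\varphi=\kappa^m\Delta^{-m-1/2}$.

By Eqn. \eqref{eq:comm}, the equations \eqref{eq:two} are equivalent to $L_1\log g=L_2\log g=u_1+u_2$. These in turn are equivalent to $X\log g=u_1+u_2$ and $Yg=0$. Since $L\log\kappa=L\log g-u_1-u_2$, the field equation holds exactly when $L\kappa=0$ for all $\zeta$ and $\xi$. This is the valence-two twistor equation, whose solutions in flat space are the forms $Q(x\pi,\pi)$ with constant $Q$ \cite{PenroseRindler}.

Conversely, setting $\zeta=\zeta_k$ in $L\kappa=0$ shows that the roots of any such $\kappa$ are shear-free where $\Delta\ne0$. So Eqn. \eqref{eq:Q} is always a shear-free solution.

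As $\Delta\neq0$, the rank of $Q$ is at least two, and rank two is case (H). Suppose one root is the Robinson congruence of $A$ on an open set. Continuing to complex $x$, we see that $Q$ vanishes on an open part of the plane $A\cdot Z=0$. Then $A$ divides $Q$, so the rank is two. Cases (H) and (Q) are therefore disjoint.

\subsection*{Extension to all of $G$}

The local formulas show that $\varphi$ is real analytic on $G_\nu$. Let $G'$ be a component of $G_\nu$, and fix the local formula near one of its points.

In case (H) that formula implies
\[
D^{n+1}\varphi(x;\pi)=P(N\pi),\qquad P(w)=D\,\varphi\big(x;(\operatorname{adj}N)w\big).
\]
Both identities extend to $G'$ by analyticity, and to its closure in $G$ by continuity. The second shows that $D\ne0$ there.

In case (Q) the identity $\Delta^{2m+1}\varphi^2=\kappa^{2m}$ extends in the same way. Since $|\Delta|\le C|\kappa|^2$, it gives $|\varphi|^2\ge c|\Delta|^{-m-1}$ on the dense subset of $G'$ where $\Delta\ne0$. As $\varphi$ is locally bounded, $\Delta\ne0$ on the closure.

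In both cases $\varphi$ has $\nu$ distinct roots on the closure of $G'$ in $G$. So $G'$ is open and closed in $G$, and $G'=G$. \qed

%------------------------------------------------
\section*{Appendix B: Proof of Theorem \ref{thm:global}}
%------------------------------------------------

By Theorem \ref{thm:local}, the field has the form (H) or (Q) on all of $\M$ and vanishes nowhere.

We first note that $v^a\partial_a\varphi\equiv0$ is impossible for a constant complex vector $v\neq0$. The components of $\varphi$ obey the wave equation, so this identity would give $[(v^0)^2\nabla^2-(\mathbf v\cdot\nabla)^2]\varphi=0$ at $t=0$. The Fourier transform of the square-integrable initial field would then be supported on the zero set of a nonzero polynomial, and so would vanish.

\subsection*{The hopfions}

If $N_1$ were singular, the field would be invariant along a matrix $v\ne0$ with $N_1v=0$. So $N_1$ is invertible, and a change of basis in the pencil gives $N=x-y$ with $y$ complex. After a real translation, $y=i\eta$ with $\eta$ a real vector. Then $D$ vanishes exactly when $x^a\eta_a=0$ and $x^ax_a=\eta^a\eta_a$. These equations have a real solution unless $\eta$ is timelike. An equivalence now makes $\eta$ the unit matrix, which gives Eqn. \eqref{eq:Hglobal}. Conversely, that field is smooth and is $O(r^{n}r^{-2n-2})$.

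The rest of the proof treats case (Q). We show that $\Delta$ has no zeros at infinity, and then that it has none in a tube domain. A minimization over the tube then gives the normal form.

\subsection*{Spatial infinity}

Write $Q=\omega^TQ_2\,\omega+\pi^TQ_1\omega+\pi^TQ_0\pi$, with $Q_0$ and $Q_2$ symmetric. We claim that $\det Q_2\ne0$.

If $Q_2=0$, choose $v\neq0$ such that $Q_1v$ is antisymmetric. This is possible because it imposes three linear conditions on four unknowns. Then $\kappa$, and hence $\varphi$, is invariant along $v$, which we have excluded.

Suppose next that $Q_2$ has rank one. By the Cauchy--Binet formula, $\Delta$ is a quadratic form in $(1,x^{AA'},\det x)$, and the coefficient of $(\det x)^2$ is $-4\det Q_2=0$. At $t=0$ we therefore have
\[
\Delta=r^2\gamma(\bx)+(\text{terms of degree at most two}),
\]
where $\gamma$ is a complex linear form. In the variable $\bx'=\bx/r^2$, the function $r^{-4}\Delta$ is a polynomial of the form $\gamma(\bx')+O(|\bx'|^2)$. If $\operatorname{Re}\gamma$ and $\operatorname{Im}\gamma$ were independent, the implicit function theorem would give a curve of zeros through $\bx'=0$. This contradicts $\Delta\ne0$ on $\M$.

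So $\gamma$ vanishes on a real plane. On a slab of unit width around that plane, $|\Delta|\le Cr^2$ for large $r$. Also $|\kappa|\ge cr^2$ for large $r$, because $x/r$ is unitary at $t=0$ and $Q_2\ne0$. Hence $|\varphi|^2\ge c'r^{4m}r^{-4m-2}=c'r^{-2}$ far out on the slab, and the energy diverges. This proves the claim.

\subsection*{Null infinity}

Write $Q[Z_+,Z_-]$ for $Q$ in the coordinates $Z_\pm$. For a $2\times2$ matrix $W$, let $\hat\Delta(W)$ be the discriminant of $z\mapsto Q[z,Wz]$. With $U=(x+i)(x-i)^{-1}$ and $D=\det(x-i)$, we have
\begin{equation}
\Delta(x)=D^2\hat\Delta(U),\qquad \det U=\bar D/D .
\label{eq:cayley}
\end{equation}
The map $x\mapsto U$ is the standard conformal embedding of $\M$ as a dense subset of $U(2)$. It lifts to the Einstein cylinder $\mathbb R\times\mathbb S^3$, with conformal factor $\Omega=2/|D|$. The slice $t=0$ maps onto $SU(2)\setminus\{1\}$. Letting $r\to\infty$ gives $\hat\Delta(1)=-4\det Q_2\ne0$, so $\hat\Delta$ has no zero on $SU(2)$.

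The function $\psi=\Delta^{-1/2}$ solves the wave equation on $\M$. Indeed, it is locally a constant multiple of $\oint d\zeta/\kappa$, and the integrand depends on $x$ only through $\omega$. So $\tilde\psi=\psi/\Omega$ solves the conformal wave equation on the image of $\M$ in the cylinder. By Eqn. \eqref{eq:cayley},
\[
\tilde\psi^2=\frac{\det U}{4\hat\Delta(U)} .
\]
Its Cauchy data thus extend smoothly to all of $\mathbb S^3$. These data have a smooth solution on the whole cylinder. It agrees with $\tilde\psi$ on $\M$, which is the domain of dependence of $\mathbb S^3\setminus\{1\}$. Since $\M$ has compact closure in the cylinder, $\tilde\psi$ is bounded. So $|\hat\Delta|$ is bounded below on a dense subset of $U(2)$, and $\hat\Delta$ has no zero on $U(2)$.

\subsection*{The tube}

The loops $s\mapsto U_1\diag(s,1)U_2$, with $|s|=1$ and $U_1,U_2\in U(2)$, are all homotopic. So $\hat\Delta$ has the same winding number $w$ along each of them.

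Choose an orthonormal basis $z,z'$ of $\mathbb C^2$ with $Q[z,z]=0$, and take the loop defined by $U_sz=z$ and $U_sz'=sz'$. In this basis the Gram matrix of $Q[\,\cdot\,,U_s\,\cdot\,]$ has a zero diagonal entry, and its off-diagonal entry is affine in $s$. Thus $\hat\Delta(U_s)$ is the square of an affine function, and $w$ is $0$ or $2$. The reflection $x\mapsto-x$ replaces $Q[Z_+,Z_-]$ by $Q[Z_-,Z_+]$. It therefore replaces $\hat\Delta(U)$ by $(\det U)^2\hat\Delta(U^{-1})$, and $w$ by $2-w$. We may assume that $w=0$.

Any $W$ of operator norm $\|W\|\le1$ can be written $U_1\diag(s_1,s_2)U_2$ with $|s_j|\le1$. Fix $U_1$ and $U_2$, and regard $\hat\Delta$ as a polynomial in $s_1$ and $s_2$. By the argument principle it has no zero with $|s_1|\le1$ and $|s_2|=1$. Its winding number in $s_2$ is then independent of $s_1$ in the closed disc, and it is zero at $s_1=1$. A second use of the argument principle gives
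\begin{equation}
\hat\Delta(W)\ne0\qquad\text{for }\|W\|\le1 .
\label{eq:ball}
\end{equation}

\subsection*{The normal form}

The planes $Z_-=WZ_+$ with $\|W\|<1$ are those on which
\[
H=|Z_+|^2-|Z_-|^2=2i(\pi^\dagger\omega-\omega^\dagger\pi)
\]
is positive definite. They are also the planes $\omega=y\pi$ for which $(y-y^\dagger)/2i$ is negative definite, and $W=0$ corresponds to $y=-i$. Poincar\'e transformations and dilations act by $y\mapsto gyg^\dagger+b$ and $\pi\mapsto(g^\dagger)^{-1}\pi$, with $g$ invertible and $b$ Hermitian. They preserve $H$, and so preserve the property \eqref{eq:ball}. They are transitive on these planes.

Consider the function
\[
\Phi(W)=\frac{|\hat\Delta(W)|}{\det(1-W^\dagger W)} .
\]
Up to a constant, it is the modulus of the ratio of the Gram determinants of $Q$ and $H$ on the plane, so it is covariant under these transformations. By Eqn. \eqref{eq:ball} it tends to infinity as $\|W\|\to1$. It therefore has a minimum, which we move to $W=0$. The denominator is stationary there and $\hat\Delta$ is holomorphic and nonzero, so $d\hat\Delta(0)=0$.

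Write $Q=Z_+^TQ_+Z_++2Z_+^TTZ_-+Z_-^TQ_-Z_-$. Then
\[
\hat\Delta(W)=-4\det\big(Q_++TW+(TW)^T+W^TQ_-W\big).
\]
The matrix $Q_+$ is invertible by Eqn. \eqref{eq:ball}. The condition $d\hat\Delta(0)=0$ says that $\operatorname{tr}(Q_+^{-1}TW)=0$ for all $W$. Hence $T=0$, which is Eqn. \eqref{eq:Qglobal}. Also $Q_-\neq0$, since $Q$ has rank at least three.

To obtain Eqn. \eqref{eq:gap}, use unitary bases for $Z_\pm$ in which $Q_+=\diag(\lambda_1,\lambda_2)$ and $Q_-=\diag(\lambda_3,\lambda_4)$. For $Wz=(sz_2,0)$ we have
\[
Q[z,Wz]=\lambda_1z_1^2+(\lambda_2+\lambda_3s^2)z_2^2 .
\]
By Eqn. \eqref{eq:ball} this form is nondegenerate for all $|s|\le1$, so $\lambda_2>\lambda_3$.

Conversely, suppose that $\lambda_2>\lambda_3$. For unitary $U$,
\[
|(Q_++U^TQ_-U)z|\ge(\lambda_2-\lambda_3)|z| .
\]
By Eqn. \eqref{eq:cayley}, $|\Delta|\ge c|D|^2>0$ on $\M$. Since $\M$ is simply connected, $\Delta$ has a smooth square root. At fixed time the field is $O(r^{2m}r^{-4m-2})=O(r^{-2h-2})$. \qed

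\end{document}
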